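\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\title[A distortion principle and exponential integrability]{A distortion principle and sharp exponential integrability for quasiregular mappings in space}
\author{Claude}
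\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poggi-Corradini and Rajala extended the Chang--Marshall inequality to $K$-quasiregular mappings of the unit ball of $\R^n$, and expected that their exponent is never sharp when $n\geq3$. We show that it is sharp if and only if $K\geq\kappa_n$, where $\kappa_n$ is explicit and $\kappa_3=2$, and we improve it for every $K<\kappa_n$. More generally, we prove the inequality with an explicit exponent depending on both the outer and the inner dilatation, and show that this exponent is sharp in an explicit range. The main tool is an Ahlfors-type distortion principle in space. For small dilatations the sharp exponent remains undetermined.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $m=n-1$, and $n\geq 3$ unless stated otherwise. We write $\B^n(a,r)$ and $\St^{m}(a,r)$ for balls and spheres in $\R^n$, and $\B^n$, $\St^m$ for the unit ball and its boundary. Hausdorff measure is $\cH_s$, the volume of $\B^k$ is $\alpha_k$, and $\omega_{k-1}=k\alpha_k$. The hyperbolic distance in $\B^n$ is $\rho$, so that $\rho(0,x)=\log\frac{1+|x|}{1-|x|}$. The letter $C$ stands for constants that depend only on $n$.

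Let $\|A\|$ and $\ell(A)$ be the largest and the smallest singular value of a matrix $A$. A continuous mapping $f\in W^{1,n}_{loc}(\Omega,\R^n)$ is {\sf $K$-quasiregular} if $\|Df(x)\|^n\leq KJ(x,f)$ almost everywhere, where $J(x,f)=\det Df(x)$. We call it {\sf $(K,L)$-quasiregular} if also $J(x,f)\leq L\,\ell(Df(x))^n$ almost everywhere. Thus $K$ bounds the outer dilatation and $L$ the inner dilatation. Each of these is at most the $m$th power of the other, so we always assume
\begin{equation}\label{eq:KL}
1\leq L\leq K^m,\qquad 1\leq K\leq L^m .
\end{equation}
In particular, $K$-quasiregular is the same as $(K,K^m)$-quasiregular. Non-constant quasiregular mappings are open and discrete, and they obey the change of variables formula with multiplicity. For these facts see \cite{Ri}.

This paper has two aims. The first is to find sharp exponents in the Chang--Marshall inequality in space. The second, on which the first rests, is to prove a distortion principle that bounds the growth of $f$ in terms of the cross-sections of its image.

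\subsection{Exponential integrability}

We consider mappings $f:\B^n\to\R^n$ normalized by
\begin{equation}\label{eq:norm}
f(0)=0,\qquad \int_{\B^n}J(x,f)\,dx\leq\alpha_n .
\end{equation}
A quasiregular mapping satisfying \eqref{eq:norm} has radial limits $f^\star(\zeta)$ at almost every $\zeta\in\St^m$. The planar result is the following.

\begin{theoremA}[Chang--Marshall \cite{CM}]
The integrals $\int_0^{2\pi}\exp(|f^\star(e^{i\theta})|^2)\,d\theta$ are uniformly bounded over all analytic functions $f$ in the unit disk $\D$ that satisfy \eqref{eq:norm}.
\end{theoremA}

Marshall \cite{Ma} gave a second proof, and Frank and Ivanisvili \cite{FI} recently showed that the best bound is $2\pi e$. The extension to space reads as follows.

\begin{theoremB}[Poggi-Corradini--Rajala \cite{PR}]
Let $n\geq2$. For $K$-quasiregular mappings satisfying \eqref{eq:norm}, the integrals
\[
\int_{\St^m}\exp\Big(m\Big(\frac n{2K}\Big)^{1/m}|f^\star|^{n/m}\Big)\,d\cH_m
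\]
are bounded by a constant depending only on $n$ and $K$.
\end{theoremB}

We call the coefficient of $|f^\star|^{n/m}$ in such an inequality its {\sf exponent}. The exponent of Theorem B is sharp for $n=2$. For $n\geq3$, the authors of \cite{PR} expected it not to be sharp for any $K$. Pankka, Poggi-Corradini and Rajala \cite{PPR} later found the sharp inequality for monotone Sobolev functions. For the coordinate functions of $f$ it gives the exponent of Theorem B again, so an improvement has to use the coordinates jointly. Extensions to finite distortion and to uniform domains, without sharp exponents, are in \cite{AR} and \cite{AG}.

To state our result, put $\gamma_n=m(\alpha_m/\alpha_n)^{1/m}$ and
\begin{equation}\label{eq:R}
\begin{gathered}
R(K,L)=\max_{0\leq\theta\leq\pi/2}b(\theta)^m,\\
b(\theta)=\Big(\frac mK\int_0^\theta\sin^{m-1}t\,dt\Big)^{1/m^2}+\frac1{mL^{1/m}}\int_\theta^{\pi/2}(\sin t)^{(1-m)/m}\,dt .
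\end{gathered}
\end{equation}
Let $f^\sharp(\zeta)=\sup_{0\leq t<1}|f(t\zeta)|$ be the radial maximal function, so that $|f^\star|\leq f^\sharp$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(n)$ such that every $(K,L)$-quasiregular mapping $f:\B^n\to\R^n$ satisfying \eqref{eq:norm} has
\begin{equation}\label{eq:main}
\int_{\St^m}\exp\Big(\gamma_nR(K,L)\,(f^\sharp)^{n/m}\Big)\,d\cH_m\leq C .
\end{equation}
If
\begin{equation}\label{eq:range}
R(K,L)\leq\min\big\{L^{1/(n-2)},\ (K^m/L)^{1/n}\big\},
\end{equation}
then the exponent $\gamma_nR(K,L)$ is sharp: with any larger exponent the integrals are unbounded, even for injective $f$ and with $|f^\star|$ in place of $f^\sharp$.
\end{theorem}

Two constants describe the extreme cases of \eqref{eq:KL}:
\[
\kappa_n=m\int_0^{\pi/2}\sin^{m-1}t\,dt=\frac{\omega_{n-1}}{2\alpha_{n-1}},\qquad
q_n=\frac1m\int_0^{\pi/2}(\sin t)^{(1-m)/m}\,dt .
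\]
Here $\kappa_3=2$, $\kappa_4=3\pi/4$ and $\kappa_n\sim\sqrt{\pi n/2}$. The exponent of Theorem B equals $\gamma_n(\kappa_n/K)^{1/m}$, which corresponds to the choice $\theta=\pi/2$ in \eqref{eq:R}.

\begin{corollary}\label{cor:outer}
The exponent of Theorem B is sharp if and only if $K\geq\kappa_n$. If $1\leq K<\kappa_n$, then Theorem B holds with the strictly larger exponent
\[
\gamma_n\Big((\sin\theta_0)^{1/m}+\frac1{mK}\int_{\theta_0}^{\pi/2}(\sin t)^{(1-m)/m}\,dt\Big)^m,
\]
where $\theta_0\in[0,\pi/2)$ solves $k(\theta_0)=K$, and
\begin{equation}\label{eq:k}
k(\theta)=\frac m{\sin^m\theta}\int_0^\theta\sin^{m-1}t\,dt,\qquad k(0)=1 .
\end{equation}
\end{corollary}

Thus the expectation of \cite{PR} is correct for $K<\kappa_n$ and false for $K\geq\kappa_n$.

\begin{corollary}\label{cor:inner}
For mappings with inner dilatation at most $L$, inequality \eqref{eq:main} holds with the exponent $\gamma_nq_n^{m}/L$. This exponent is sharp for $L\geq q_n^{n-2}$, and hence for $L\geq2$ in every dimension.
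\end{corollary}

For $n=3$ this gives the sharp exponent $2.977\ldots/L$ for all $L\geq q_3=1.311\ldots$, whereas Theorem B gives $\sqrt6/L=2.449\ldots/L$. Theorem \ref{thm:main} also covers the maximal dilatation, that is, the case $K=L$. There \eqref{eq:range} holds for all large $K$, and numerically for $K\geq1.7$ when $n=3$.

Our extremal mappings take a half-space onto a circular cylinder. The number $q_3$ is the outer coefficient of quasiconformality of the cylinder, found by Gehring and V\"ais\"al\"a \cite[Theorem 8.1]{GV}; see \cite{HV} for higher dimensions and \cite{Va} for non-circular cylinders. The mappings that prove Corollary \ref{cor:inner} are of the type introduced in \cite{GV}. The use of cylinder maps as analogues of Beurling's planar examples was suggested in \cite{PR}.

\subsection{Further remarks}

Let $\beta^*(n,K)$ be the supremum of the exponents for which Theorem B holds. Corollary \ref{cor:outer} determines it for $K\geq\kappa_n$ and bounds it from below otherwise. The next result is an upper bound.

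\begin{proposition}\label{prop:upper}
Let $1<K<\kappa_n$ and $k(\theta_0)=K$. If $K\geq\sin\theta_0+\cos\theta_0$, in particular if $K\geq\sqrt2$, then
\[
\beta^*(n,K)\leq\gamma_n\frac{K\sin\theta_0}{K-\cos\theta_0}.
\]
\end{proposition}

\begin{remark}
For example, $2.04<\beta^*(3,3/2)<2.10$, while the exponent of Theorem B is $2$. The behavior of the sharp exponent as $n\to\infty$ was asked about in \cite{PR}. For fixed $K\geq\sqrt2$ we have $\cos\theta_0\to1/K$ and $\gamma_n/n\to1$, so our bounds give
\[
\sqrt{1-K^{-2}}\,\Big(\frac{K+1}{K-1}\Big)^{\frac1{2K}}+o(1)\leq\frac{\beta^*(n,K)}n\leq\frac K{\sqrt{K^2-1}}+o(1).
\]
For $K=\sqrt2$ the two limits are $1.31\ldots$ and $1.41\ldots$, whereas Theorem B gives the lower bound $1$.
\end{remark}

Some restriction such as \eqref{eq:range} is needed for sharpness, because $\beta^*(n,K)=\infty$ when $K$ is close to $1$. This follows from the next proposition. It belongs to Reshetnyak's stability theory \cite{Re}, and we include a short proof for completeness.

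\begin{proposition}\label{prop:small}
There is $K_0(n)>1$ such that $|f|\leq C$ for every $K_0$-quasiregular mapping $f:\B^n\to\R^n$ satisfying \eqref{eq:norm}.
\end{proposition}

\subsection{Open Questions}

We do not determine the sharp exponent outside the range \eqref{eq:range}, except where Proposition \ref{prop:small} applies. In particular, the following questions remain open.

\begin{question}
What is $\beta^*(n,K)$ for $K<\kappa_n$, and for which $K$ is it finite?
\end{question}

This is closely related to finding the inner coefficient of the cylinder, a problem left open in \cite[Section 8]{GV}.

\begin{question}
Is every quasiregular mapping that satisfies \eqref{eq:norm} and has inner dilatation less than $q_n^{n-2}$ bounded?
\end{question}

\subsection{Beurling's estimate}

As in \cite{Ma} and \cite{PR}, exponential integrability is deduced from an estimate of Beurling's type and a lemma of Moser. For a non-constant $f$, define the {\sf cross-sectional radius} $a(s)\in[0,\infty]$ by
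\[
\alpha_m\,a(s)^m=\int_{\St^m(0,s)}\card f^{-1}(y)\,d\cH_m(y).
\]
Also put
\[
G(s,a)=\Big(\frac1a-\frac{ma}{s^2}\Big)_+,\qquad F_s=\{\zeta\in\St^m:f^\sharp(\zeta)>s\}.
\]
The function $G$ is nonincreasing in $a$, and it vanishes for $a\geq s$. Its second term accounts for the curvature of the sphere $\St^m(0,s)$.

\begin{theorem}\label{thm:beurling}
Let $f:\B^n\to\R^n$ be $(K,L)$-quasiregular with $f(0)=0$. Then, for $0<s<\sup|f|$,
\[
\cH_m(F_s)\leq C\exp\Big(-mR(K,L)\int_0^sG(t,a(t))\,dt\Big).
\]
\end{theorem}

The corresponding estimate in \cite{PR} has $(\kappa_n/K)^{1/m}$ in place of $R(K,L)$, and $1/a$ in place of $G$. Its integral starts at the maximum of $|f|$ on a smaller ball, and that maximum is handled there by an egg-yolk principle. Here the integral starts at $0$, and no such principle is needed.

\subsection{A distortion principle}

We obtain Theorem \ref{thm:beurling} from the following analogue of the Ahlfors distortion theorem for strip domains \cite[Chapter 4]{Ah}.

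\begin{theorem}\label{thm:dist}
Let $f:\B^n\to\R^n$ be $(K,L)$-quasiregular with $f(0)=0$. Then, for every $x\in\B^n$,
\[
R(K,L)\int_0^{|f(x)|}G(s,a(s))\,ds\leq\rho(0,x)+C .
\]
\end{theorem}

To prove it, we exhaust the ball by hyperbolic neighborhoods of the segment $[0,x]$ and follow the cross-sections of their images. These must grow for two reasons. One is a length-volume argument, which involves $K$. The other is the isoperimetric inequality, which involves $L$. The maximum in \eqref{eq:R} selects the best moment to switch from the first to the second.

\section{Proof of Theorem \ref{thm:dist}}

Fix $x\in\B^n$ with $\sigma=|f(x)|>0$, and let $T=\rho(0,x)$. Let $d(z)$ be the hyperbolic distance from $z$ to the segment $[0,x]$. Define $\Theta(z)\in[0,\pi/2)$ by $\sin\Theta=\tanh d$, and for $0<\theta<\pi/2$ set
\[
D_\theta=\{\Theta<\theta\},\qquad\Sigma_\theta=\{\Theta=\theta\}.
\]
Then $D_\theta$ is a relatively compact domain in $\B^n$ whose boundary is the $C^1$ hypersurface $\Sigma_\theta$.

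In this section $\B^n$ carries the metric $g$ obtained by multiplying the hyperbolic line element by $\cos\Theta=1/\cosh d$. Gradients, measures, $Df$ and the Jacobian $J$ are all taken with respect to $g$. Since $g$ is conformally Euclidean, the two distortion inequalities are unchanged. In Fermi coordinates along the segment, and in polar coordinates beyond its ends, $g$ takes the forms
\[
d\Theta^2+dt^2+\sin^2\Theta\,g_{\St^{m-1}}\quad(0\leq t\leq T)
\qquad\text{and}\qquad d\Theta^2+\sin^2\Theta\,g_{\St^m},
\]
respectively. So $|\nabla\Theta|=1$ off the segment. Moreover, $\Sigma_\theta$ is isometric to a round cylinder of length $T$ and radius $\sin\theta$, closed off by two hemispheres.

\begin{lemma}\label{lem:capsule}
There is $c=c(n)>0$ such that, with $\Lambda=T+c$,
\begin{equation}\label{eq:area}
\cH_m(\Sigma_\theta)\leq m\alpha_m\Lambda\sin^{m-1}\theta,
\end{equation}
and, for every continuous $v\in W^{1,n}(\Sigma_\theta)$,
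\begin{equation}\label{eq:morrey}
\int_{\Sigma_\theta}|\nabla v|^n\,d\cH_m\geq m\alpha_m\Lambda^{-m}\sin^{m-1}\theta\,(\osc v)^n .
\end{equation}
\end{lemma}

\begin{proof}
The area is $m\alpha_mT\sin^{m-1}\theta+\omega_m\sin^m\theta$, which gives \eqref{eq:area}. For \eqref{eq:morrey}, rescale the surface to radius $1$, so that the cylinder has length $l=T/\sin\theta$. Let $E$ be the $n$-energy of $v$ on the rescaled surface. It equals $\sin\theta$ times the original energy, so it suffices to show that
\begin{equation}\label{eq:unit}
m\alpha_m(\osc v)^n\leq(l+c)^mE .
\end{equation}

Let $h\in[-1,l+1]$ be the axial coordinate. Let $p$ and $q$ be points where $v$ attains its two extreme values, with $h(p)\leq h(q)$. If they lie in the same closed hemisphere, then \eqref{eq:unit} follows from Morrey's inequality, because $n>m$.

Otherwise put $t_1=\max\{h(p),0\}$ and $t_2=\min\{h(q),l\}$, so that $0\leq t_1\leq t_2\leq l$. Let $\bar v(t)$ be the mean of $v$ over $\{h=t\}$. Let $E_1$, $E_2$, $E_3$ be the energies on $\{h<t_1\}$, $\{h>t_2\}$, $\{t_1<h<t_2\}$. Apply Morrey's inequality on $\{t_1-1\leq h\leq t_1\}$ if $t_1\geq1$, and on $\{h\leq t_1\}$ if $t_1<1$. These pieces are uniformly bi-Lipschitz to a fixed cylinder or hemisphere, so
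\[
|v(p)-\bar v(t_1)|\leq CE_1^{1/n},\qquad\text{and likewise}\qquad|v(q)-\bar v(t_2)|\leq CE_2^{1/n}.
\]
H\"older's inequality on the middle part gives
\[
|\bar v(t_2)-\bar v(t_1)|\leq(m\alpha_m)^{-1/n}l^{m/n}E_3^{1/n}.
\]
Adding the three estimates and using H\"older's inequality for sums, we get \eqref{eq:unit}.
\end{proof}

Let $N_\theta(y)=\card(f^{-1}(y)\cap D_\theta)$, and define $a(s,\theta)$ by
\[
\alpha_m\,a(s,\theta)^m=\int_{\St^m(0,s)}N_\theta\,d\cH_m .
\]
As a function of $\theta$, this is nondecreasing, left continuous, and at most $a(s)$.

\begin{lemma}\label{lem:meet}
Fix $\theta$, and let $Z$ be the set of $s\in(0,\sigma)$ with $G(s,a(s,\theta))>0$. Then $1/a(s,\theta)$ is bounded on $Z$. Moreover, $\St^m(0,s)$ meets $f(\Sigma_\eta)$ whenever $s\in Z$ and $0<\eta\leq\theta$.
\end{lemma}

\begin{proof}
If $\St^m(0,s)\subset f(D_\theta)$, then $a(s,\theta)\geq s$, and so $s\notin Z$. The open set $f(D_\theta)$ contains an $\varepsilon$-neighborhood of the curve $f([0,x])$, which joins $0$ to $\St^m(0,\sigma)$. Hence $Z\subset[\varepsilon,\sigma)$, and $a(s,\theta)$ is bounded below on this interval.

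For $s\in Z$, the sphere $\St^m(0,s)$ meets $f(D_\eta)$ but is not contained in it. It therefore meets $\partial f(D_\eta)$, which lies in $f(\Sigma_\eta)$ because $f$ is open.
\end{proof}

\begin{lemma}\label{lem:iso}
For almost every $\eta\in(0,\pi/2)$, we have $f|_{\Sigma_\eta}\in W^{1,n}(\Sigma_\eta,\R^n)$, and every bounded Borel function $h\geq0$ satisfies
\[
L^{1/n}\int_{\Sigma_\eta}h(|f|)J^{m/n}\,d\cH_m\geq m\alpha_m\int_0^\infty h(s)\,a(s,\eta)^{m-1}\Big(1-\frac{m\,a(s,\eta)^2}{s^2}\Big)_+ds .
\]
\end{lemma}

\begin{proof}
Choose smooth maps converging to $f$ locally uniformly and in $W^{1,n}_{loc}$. By the coarea formula, a subsequence converges in $W^{1,n}(\Sigma_\eta)$ for almost every $\eta$. Fix such an $\eta$ for which, in addition, the distortion inequalities hold $\cH_m$-almost everywhere on $\Sigma_\eta$. For every smooth compactly supported $m$-form $\omega$, change of variables and Stokes' theorem give
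\[
\int_{\R^n}N_\eta\,d\omega=\int_{D_\eta}f^*d\omega=\int_{\Sigma_\eta}f^*\omega .
\]
The product of the $m$ largest singular values of $Df$ is at most $L^{1/n}J^{m/n}$. Hence $N_\eta$ has bounded variation, and $|DN_\eta|$ is at most the image under $f$ of the measure $L^{1/n}J^{m/n}\,d\cH_m$ on $\Sigma_\eta$.

We now slice by spheres; see \cite[4.2.1 and 4.3.2]{Fe}. For almost every $s$, the restriction of $N_\eta$ to $\St^m(0,s)$ has finite total variation $P(s)$, and
\[
\int_0^\infty h(s)P(s)\,ds\leq\int_{\R^n}h(|y|)\,d|DN_\eta|(y).
\]
It remains to show that, with $a=a(s,\eta)$,
\begin{equation}\label{eq:P}
P(s)\geq m\alpha_ma^{m-1}(1-ma^2/s^2).
\end{equation}
By scaling we may take $s=1$, and we may assume $ma^2<1$.

The set $\{N_\eta\geq j\}\cap\St^m$ has measure $\alpha_ma_j^m$, where $\sum_{j\geq1}a_j^m=a^m$. Since $a_j<1$, a spherical cap of this measure has angular radius between $a_j$ and $\pi/2$. By the isoperimetric inequality on the sphere, the perimeter of the set is therefore at least
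\[
m\alpha_m\sin^{m-1}a_j\geq m\alpha_ma_j^{m-1}(1-ma^2).
\]
As $N_\eta$ is integer valued, $P(1)$ is the sum of these perimeters. Since $\sum_ja_j^{m-1}\geq a^{m-1}$, inequality \eqref{eq:P} follows.
\end{proof}

Define
\[
\Phi(\theta)=\int_0^\sigma G(s,a(s,\theta))\,ds,\qquad0<\theta<\pi/2 .
\]
This function is nonincreasing, and it is finite by Lemma \ref{lem:meet}.

\begin{proposition}\label{prop:ode}
At every point $\theta$ where $\Phi$ is differentiable,
\[
-\Phi'(\theta)\geq\frac{\Phi(\theta)^n\sin^{m-1}\theta}{K\Lambda^m}
\qquad\text{and}\qquad
-\Phi'(\theta)\geq\Big(\frac{\Phi(\theta)^n}{L\Lambda\sin^{m-1}\theta}\Big)^{1/m}.
\]
\end{proposition}

\begin{proof}
Fix $\theta$ and let $Z$ be as in Lemma \ref{lem:meet}. Put $w(s)=1/a(s,\theta)$ for $s\in Z$, and $w(s)=0$ otherwise. Then $w$ is bounded and $\int w\,ds\geq\Phi(\theta)$.

If $0<a_1\leq a$ and $G(s,a)>0$, then the convexity of $t\mapsto t^{-1/m}$ gives
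\[
G(s,a_1)-G(s,a)\geq\frac1{a_1}-\frac1a\geq\frac{a^m-a_1^m}{ma^n}.
\]
Let $0<\theta_1<\theta$. By change of variables and the coarea formula,
\begin{equation}\label{eq:incr}
\begin{aligned}
\Phi(\theta_1)-\Phi(\theta)&\geq\frac1m\int_0^\sigma w(s)^n\big(a(s,\theta)^m-a(s,\theta_1)^m\big)\,ds\\
&=\frac1{m\alpha_m}\int_{D_\theta\setminus D_{\theta_1}}w(|f|)^nJ
=\frac1{m\alpha_m}\int_{\theta_1}^\theta I(\eta)\,d\eta,
\end{aligned}
\end{equation}
where $I(\eta)=\int_{\Sigma_\eta}w(|f|)^nJ\,d\cH_m$. We estimate $I(\eta)$ in two ways, for almost every $\eta\in(\theta_1,\theta)$.

First let $v=\int_0^{|f|}w(s)\,ds$ on $\Sigma_\eta$. By the chain rule, $|\nabla v|^n\leq Kw(|f|)^nJ$. By Lemma \ref{lem:meet}, the range of $|f|$ on $\Sigma_\eta$ contains $Z$, so $\osc v\geq\Phi(\theta)$. Then \eqref{eq:morrey} yields
\begin{equation}\label{eq:I1}
I(\eta)\geq m\alpha_m\frac{\Phi(\theta)^n\sin^{m-1}\eta}{K\Lambda^m}.
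\end{equation}

Next apply Lemma \ref{lem:iso} with $h=w^m$. Since $a(s,\theta_1)\leq a(s,\eta)\leq a(s,\theta)$, we obtain
\[
L^{1/n}\int_{\Sigma_\eta}w(|f|)^mJ^{m/n}\,d\cH_m\geq m\alpha_m\int_Z w(s)^ma(s,\eta)^mG(s,a(s,\eta))\,ds\geq m\alpha_m\Psi(\theta_1),
\]
where
\[
\Psi(\theta_1)=\int_Z\Big(\frac{a(s,\theta_1)}{a(s,\theta)}\Big)^mG(s,a(s,\theta))\,ds .
\]
H\"older's inequality and \eqref{eq:area} now give
\begin{equation}\label{eq:I2}
I(\eta)\geq m\alpha_m\Big(\frac{\Psi(\theta_1)^n}{L\Lambda\sin^{m-1}\eta}\Big)^{1/m}.
\end{equation}
By left continuity and monotone convergence, $\Psi(\theta_1)\to\Phi(\theta)$ as $\theta_1\uparrow\theta$. To finish, insert \eqref{eq:I1} or \eqref{eq:I2} into \eqref{eq:incr}, divide by $\theta-\theta_1$, and let $\theta_1\uparrow\theta$.
\end{proof}

We can now prove Theorem \ref{thm:dist}. The integral in its statement is at most $\Phi(\theta)$ for every $\theta$, so we may assume that $\Phi>0$. The function $r=\Lambda/\Phi$ is positive and nondecreasing. By Proposition \ref{prop:ode}, almost everywhere
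\begin{equation}\label{eq:odes}
(r^m)'\geq\frac mK\sin^{m-1}\theta,\qquad(r^{1/m})'\geq\frac1{mL^{1/m}}(\sin\theta)^{(1-m)/m}.
\end{equation}
The increment of a nondecreasing function is at least the integral of its derivative. Integrate the first inequality over $(0,\theta)$ and the second over $(\theta,\pi/2)$. This gives $r(\pi/2-)^{1/m}\geq b(\theta)$ for every $\theta$, with $b$ as in \eqref{eq:R}. Hence $\Phi(\pi/2-)\leq(T+c)/R(K,L)$, and the theorem follows.

\section{Beurling's estimate}

In this section we prove Theorem \ref{thm:beurling}. From now on the ball has its Euclidean metric, and we write $R=R(K,L)$. By \eqref{eq:KL} we have $b\leq K^{-1/m^2}(\kappa_n^{1/m^2}+q_n)$, and therefore
\begin{equation}\label{eq:KR}
R^m\leq KR^m\leq C .
\end{equation}
Let
\[
\psi(s)=R\int_0^sG(t,a(t))\,dt,\qquad0\leq s<\sup|f| .
\]
By Lemma \ref{lem:meet}, $\psi$ is Lipschitz on compact subintervals. Theorem \ref{thm:dist} says that $\psi(|f(x)|)\leq\rho(0,x)+C_0$, where $C_0=C_0(n)$.

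Fix $s$ and put $T=\psi(s)-1-C_0$. We may assume $T\geq2$, since otherwise the claim is trivial. Define
\[
v(x)=\big(\psi(\min\{|f(x)|,s\})-\psi(s)+1\big)_+ .
\]
Then $v=1$ where $|f|\geq s$. Also $v=0$ for $|x|\leq r_0$, where $r_0=\tanh(T/2)$. Note that $r_0\geq1/2$ and $1-r_0\leq2e^{-T}$.

Let $Y=\{t<s:\psi(t)>\psi(s)-1\}$. Since $\psi'\leq R/a$, change of variables and \eqref{eq:KR} give
\[
\int_{\B^n}|\nabla v|^n\,dx\leq K\alpha_m\int_Y\psi'(t)^na(t)^m\,dt\leq K\alpha_mR^m\int_Y\psi'(t)\,dt\leq C .
\]
For almost every $\zeta\in F_s$, the function $t\mapsto v(t\zeta)$ is locally absolutely continuous, vanishes at $r_0$, and attains the value $1$. By H\"older's inequality,
\[
1\leq(1-r_0)^m\int_{r_0}^1|\nabla v(t\zeta)|^n\,dt .
\]
Integrating over $F_s$ in polar coordinates, we conclude that
\[
\cH_m(F_s)\leq2^m(1-r_0)^m\int_{\B^n}|\nabla v|^n\,dx\leq Ce^{-m\psi(s)} .
\]
This proves Theorem \ref{thm:beurling}.

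\section{Exponential integrability}

Here we prove \eqref{eq:main}. As in \cite{Ma} and \cite{PR}, the last step is the following result.

\begin{lemma}[Moser {\cite[equation (6)]{Mo}}]\label{lem:moser}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing and locally absolutely continuous, with $\phi(0)=0$ and $\int_0^\infty(\phi')^n\,dy\leq1$. Then
\[
\int_0^\infty\exp(\phi(y)^{n/m}-y)\,dy\leq C .
\]
\end{lemma}

Let $\beta=\gamma_nR$ and $S=\sup|f|$. By \eqref{eq:KR} we have $\beta\leq C$, so we may assume $S>1$. Condition \eqref{eq:norm} says that
\begin{equation}\label{eq:mass}
\int_0^Sa(s)^m\,ds\leq\alpha_n/\alpha_m .
\end{equation}
Define $\delta>0$ by $\delta^m=\int_0^1a(s)^m\,ds$. Let $\tilde a=\delta$ on $[0,1)$ and $\tilde a=a$ on $[1,S)$. Then $\tilde a$ also satisfies \eqref{eq:mass}.

\begin{lemma}\label{lem:curv}
For $1\leq s<S$,
\[
\int_0^sG(t,a(t))\,dt\geq\int_0^s\frac{dt}{\tilde a(t)}-C .
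\]
\end{lemma}

\begin{proof}
On $(1,s)$ we use $G\geq1/a-ma/t^2$. The error $m\int_1^sa(t)t^{-2}\,dt$ is at most $C$, by H\"older's inequality and \eqref{eq:mass}.

On $(0,1)$ we use the following inequality, valid for all $a,t>0$:
\begin{equation}\label{eq:young}
G(t,a)+\frac{a^m}{m\delta^n}\geq\frac n{m\delta}-\min\Big\{\frac n{m\delta},\frac{2m\delta}{t^2}\Big\}.
\end{equation}
To check it, note first that the left side is nonnegative. If $a\geq2\delta$, it is at least $n/(m\delta)$, because $2^m\geq n$. If $a<2\delta$, then $G\geq1/a-2m\delta/t^2$, while $1/a+a^m/(m\delta^n)\geq n/(m\delta)$, the minimum being attained at $a=\delta$. This proves \eqref{eq:young}.

The integral over $t\in(0,\infty)$ of the minimum in \eqref{eq:young} equals $2\sqrt{2n}$, whatever the value of $\delta$. So setting $a=a(t)$ and integrating over $(0,1)$ gives
\[
\int_0^1G(t,a(t))\,dt\geq\frac1\delta-2\sqrt{2n}. \qedhere
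\]
\end{proof}

Put $y(s)=mR\int_0^sdt/\tilde a(t)$. By Theorem \ref{thm:beurling}, Lemma \ref{lem:curv} and \eqref{eq:KR},
\[
\cH_m(F_s)\leq Ce^{-y(s)},\qquad1\leq s<S .
\]
The function $y$ is locally Lipschitz on $[0,S)$ and $y'>0$ almost everywhere, so its inverse is locally absolutely continuous. Let $\phi=\beta^{m/n}y^{-1}$ on $[0,y(S-))$. Then
\[
\int_0^{y(S-)}(\phi')^n\,dy=\beta^m\int_0^Sy'(s)^{-m}\,ds=\frac{\alpha_m}{\alpha_n}\int_0^S\tilde a(s)^m\,ds\leq1 .
\]
If $y(S-)<\infty$, then $\phi$ has a finite limit there, and we extend it by that constant. Now Fubini's theorem, used twice, gives
\begin{align*}
\int_{\St^m}e^{\beta(f^\sharp)^{n/m}}\,d\cH_m
&\leq\omega_me^\beta+\int_1^S\cH_m(F_s)\,d\big(e^{\beta s^{n/m}}\big)\\
&\leq C+C\int_0^\infty e^{-y}\,d\big(e^{\phi(y)^{n/m}}\big)
\leq C+C\int_0^\infty e^{\phi(y)^{n/m}-y}\,dy .
\end{align*}
Lemma \ref{lem:moser} completes the proof of \eqref{eq:main}.

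\section{Cylinder maps}

In this section we prove the sharpness part of Theorem \ref{thm:main}, the two corollaries, and Proposition \ref{prop:upper}.

Write the points of the half-space $\{z_n>0\}$ as $z=|z|(\xi\sin\theta,\cos\theta)$, where $\xi\in\St^{m-1}$ and $0\leq\theta<\pi/2$. By a {\sf profile} we mean a function $r\in C^1[0,\pi/2]$ with $r(0)=0$ and $r'>0$. Its {\sf cylinder map} is
\[
F(z)=(-\log|z|,\ r(\theta)\xi),
\]
composed if necessary with a reflection of $\R^m$ so that it is sense-preserving. This is a locally Lipschitz homeomorphism onto $\R\times\B^m(0,r(\pi/2))$. The singular values of $|z|DF(z)$ are
\begin{equation}\label{eq:sv}
1,\qquad r'(\theta),\qquad\tau(\theta)=\frac{r(\theta)}{\sin\theta}\quad(m-1\text{ times}).
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $F$ is $(K,L)$-quasiregular and $\beta>\gamma_nr(\pi/2)$. Then there are injective $(K,L)$-quasiregular mappings $f_\varepsilon$ satisfying \eqref{eq:norm} such that
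\[
\int_{\St^m}\exp(\beta|f_\varepsilon^\star|^{n/m})\,d\cH_m\to\infty\qquad\text{as }\varepsilon\to0 .
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/2$, let
\[
f_\varepsilon(x)=\lambda\big(F(x+(1+\varepsilon)e_n)-F((1+\varepsilon)e_n)\big),
\qquad\lambda^n\alpha_mr(\pi/2)^m\log(3/\varepsilon)=\alpha_n .
\]
The translated ball lies in $\{\varepsilon\leq|z|\leq3\}$, so \eqref{eq:norm} holds. On the cap $\{\zeta\in\St^m:|\zeta+e_n|<\varepsilon\}$ we have $|f_\varepsilon|\geq\lambda\log\frac1{2\varepsilon}$. Hence, on this cap,
\[
\beta|f_\varepsilon|^{n/m}\geq(1+o(1))\,\frac{m\beta}{\gamma_nr(\pi/2)}\log\frac1\varepsilon .
\]
The cap has measure at least $\varepsilon^m/C$, and the claim follows.
\end{proof}

We now construct the profile that gives equality in \eqref{eq:odes}. The quantity $k(\theta)$ in \eqref{eq:k} is the mean of $1/\cos t$ over $[0,\theta]$ with respect to the weight $\sin^{m-1}t\cos t$. So $k$ increases strictly from $1$ to $\kappa_n$, and $k(\theta)\leq1/\cos\theta$. Put
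\[
r_1(\theta)=\Big(\frac mK\int_0^\theta\sin^{m-1}t\,dt\Big)^{1/m},\qquad\tau_1=\frac{r_1}{\sin\theta}=\Big(\frac kK\Big)^{1/m},\qquad\tau_0=\Big(\frac L{K^m}\Big)^{1/(m^2-1)} .
\]
By \eqref{eq:KL}, we have $1/L\leq K^{-1/m}\leq\tau_0\leq1$. Let $\theta_0$ be the solution of $\tau_1(\theta_0)=\tau_0$, or $\theta_0=\pi/2$ if there is none. Since
\[
b'=\frac1mr_1^{(1-m)/m}\Big(\frac{\tau_1^{1-m}}K-L^{-1/m}\tau_1^{(m-1)/m}\Big)
\]
has the sign of $\tau_0-\tau_1$, the point $\theta_0$ is the unique maximum point of $b$.

Define $r=r_1$ on $[0,\theta_0]$, and
\[
r(\theta)^{1/m}=r_1(\theta_0)^{1/m}+\frac1{mL^{1/m}}\int_{\theta_0}^\theta(\sin t)^{(1-m)/m}\,dt,\qquad\theta\geq\theta_0 .
\]
Then $r(\pi/2)=R$, and
\begin{equation}\label{eq:profile}
r'=\frac{\tau^{1-m}}K\quad\text{on }(0,\theta_0),\qquad r'=L^{-1/m}\tau^{(m-1)/m}\quad\text{on }(\theta_0,\pi/2).
\end{equation}
The two expressions agree when $\tau=\tau_0$, so $r$ is a profile. In the case $\theta_0=0$, note that $\tau(0+)=1/L=\tau_0$.

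\begin{proposition}\label{prop:sharp}
If \eqref{eq:range} holds, then the cylinder map of this profile is $(K,L)$-quasiregular.
\end{proposition}

\begin{proof}
On $(0,\theta_0)$ we have $K^{-1/m}\leq\tau\leq\tau_0$, so $r'\leq\tau\leq1$. The product of the numbers \eqref{eq:sv} is $1/K$. The outer dilatation is therefore $K$, and the inner dilatation is
\[
K^{-1}(r')^{-n}=K^m\tau^{m^2-1}\leq L .
\]

Next we claim that $\tau$ is nondecreasing on $(\theta_0,\pi/2)$. There $\tau'\sin\theta=r'-\tau\cos\theta$ has the sign of
\[
h(\theta)=L^{-1/m}\frac{(\sin\theta)^{1/m}}{\cos\theta}-r(\theta)^{1/m}.
\]
We have $h(\theta_0)\geq0$. This is clear if $\theta_0=0$, and otherwise it holds because $r$ is $C^1$ and $\tau_1$ is increasing. Also $h'=L^{-1/m}(\sin\theta)^{1/m}(1/\cos\theta)'\geq0$, which proves the claim.

Thus $\tau_0\leq\tau\leq R$ on $(\theta_0,\pi/2)$. By \eqref{eq:profile}, the bound $\tau\geq1/L$ gives $r'\leq\tau$, and the bound $\tau\leq L^{1/(m-1)}$ gives $r'\leq1$. So $r'$ is the smallest of the numbers \eqref{eq:sv}, and the inner dilatation is $\tau^{m-1}/(r')^m=L$. The outer dilatation is
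\[
\frac{\max\{1,\tau\}^n}{\tau^{m-1}r'}=
\begin{cases}K(\tau_0/\tau)^{(m^2-1)/m},&\tau\leq1,\\(L\tau^n)^{1/m},&\tau\geq1.\end{cases}
\]
In the first case this is at most $K$ because $\tau\geq\tau_0$. In the second it is at most $K$ because $\tau^n\leq K^m/L$.
\end{proof}

Together with Lemma \ref{lem:test}, this completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:outer}]
Take $L=K^m$, so that $\tau_0=1$. If $K\geq\kappa_n$, then $\theta_0=\pi/2$ and $R=(\kappa_n/K)^{1/m}\leq1$. Hence \eqref{eq:range} holds, and $\gamma_nR$ is the exponent of Theorem B.

If $K<\kappa_n$, then $\theta_0<\pi/2$, $k(\theta_0)=K$ and $r_1(\theta_0)=\sin\theta_0$. So $\gamma_nR=\gamma_nb(\theta_0)^m$ is the stated exponent, and it is strictly larger than $\gamma_nb(\pi/2)^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inner}]
Take $K=L^m$. Then $\theta_0=0$ and $R=q_n^m/L$, and \eqref{eq:range} reduces to $L\geq q_n^{m-1}$. Finally, the substitution $u=\tan(t/2)$ gives
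\[
q_n=\frac1m\int_0^1\Big(\frac{2u}{1+u^2}\Big)^{1/m}\frac{du}u\leq2^{1/m},
\]
so that $q_n^{n-2}<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $c=(K-\cos\theta_0)/\sin\theta_0$. By assumption, $c\geq1$. Use the profile $r=r_1$ on $[0,\theta_0]$, where the outer dilatation is $K$ as before, and continue it by
\[
r(\theta)=\frac K{\cot\theta+c},\qquad\theta_0\leq\theta\leq\pi/2 .
\]
Both pieces have value $\sin\theta_0$ and derivative $1/K$ at $\theta_0$. On the second piece, $r'=\tau^2/K$ and $K/\tau=\cos\theta+c\sin\theta$.

The function $\cos\theta+c\sin\theta$ is concave and at least $1$. At $\theta_0$ it has value $K$ and derivative $(K\cos\theta_0-1)/\sin\theta_0$, which is nonpositive since $K=k(\theta_0)\leq1/\cos\theta_0$. Hence $1\leq\tau\leq K$ on the second piece. So $\tau$ is the largest of the numbers \eqref{eq:sv}, and the outer dilatation is $\tau^2/r'=K$. Since $r(\pi/2)=K/c$, Lemma \ref{lem:test} gives the result.
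\end{proof}

\section{Small dilatation}

We finally prove Proposition \ref{prop:small}. We use two theorems of Martio, Rickman and V\"ais\"al\"a \cite{MRV}, valid for $n\geq3$. First, there is $K_1(n)>1$ such that non-constant $K_1$-quasiregular mappings are local homeomorphisms. Second, a locally homeomorphic $K_1$-quasiregular mapping of $\B^n$ is injective in a concentric ball whose radius depends only on $n$ and $K_1$.

Quasiconformal mappings are locally quasisymmetric \cite[Theorem 11.14]{He}. Hence there is $\delta=\delta(n)>0$ such that all non-constant $K_1$-quasiregular mappings of $\B^n$ are uniformly quasisymmetric in hyperbolic balls of radius $3\delta$. Let $B_z$ be the hyperbolic ball with center $z$ and radius $\delta$, and put $\lambda_f(z)=\diam f(B_z)$. Then
\begin{equation}\label{eq:qs}
\lambda_f(z')\leq C\lambda_f(z)\quad\text{if }\rho(z,z')\leq\delta,
\qquad\lambda_f(z)^n\leq C\int_{B_z}J(x,f)\,dx .
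\end{equation}

Let $\varphi$ be a M\"obius transformation with no pole in $\B^n$. Then $\|D\varphi(x)\|$ is either constant or a multiple of $|x-p|^{-2}$ with $|p|\geq1$. In both cases $\lambda_\varphi(0)\geq\|D\varphi(0)\|/C$. If $|z|$ is close to $1$, then $\|D\varphi\|\leq4\|D\varphi(0)\|$ on at least one of the balls $B_z$ and $B_{-z}$, and both have small Euclidean diameter. So we can fix $z$, depending only on $n$, such that
\[
\min\{\lambda_\varphi(z),\lambda_\varphi(-z)\}\leq\tfrac14\lambda_\varphi(0)\qquad\text{for all such }\varphi .
\]

By \eqref{eq:qs}, the $K_1$-quasiregular mappings with $f(0)=0$ and $\lambda_f(0)=1$ are locally uniformly bounded, and hence form a normal family. If the dilatations of a convergent sequence tend to $1$, then its limit is a non-constant $1$-quasiregular mapping. By Liouville's theorem, this limit is a M\"obius transformation \cite{Re}. Consequently there is $K_0\in(1,K_1]$ such that all non-constant $K_0$-quasiregular mappings satisfy
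\[
\min\{\lambda_f(z),\lambda_f(-z)\}\leq\tfrac12\lambda_f(0).
\]

Let $f$ be such a mapping, satisfying \eqref{eq:norm}. On any radius take points $z_j$ with $\rho(0,z_j)=j\rho(0,z)$, and put $\lambda_j=\lambda_f(z_j)$. By \eqref{eq:qs} we have $\lambda_j\leq C$, and by M\"obius invariance
\[
\min\{\lambda_{j-1},\lambda_{j+1}\}\leq\lambda_j/2,\qquad j\geq1 .
\]
If $\lambda_{j+1}>\lambda_j/2$ for some $j\geq1$, then backward induction gives $\lambda_{i-1}\leq\lambda_i/2$ for $1\leq i\leq j$. Since the sequence is bounded and $\lambda_0>0$, this happens for only finitely many $j$. Thus the sequence at least doubles at each step up to some index, and at least halves at each step from the next index on. It follows that $\sum_j\lambda_j\leq4\sup_j\lambda_j\leq C$. By \eqref{eq:qs}, $\diam f([z_j,z_{j+1}])\leq C\lambda_j$. Hence $|f|\leq C$ on the whole radius, and the proof is complete.

\end{document}
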